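\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\IH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\be}{\mathbf e}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Random Conformal Matings of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct random sphere-filling curves by conformally welding two fractal trees to each other. The trees are built by repeatedly replacing every edge with one random finite plane tree, and they are glued along their contours after a uniform random rotation. Almost surely the uniformized finite gluings converge to a H\"older continuous Peano curve, which identifies exactly the points that the two trees prescribe. Its time measure has Hausdorff dimension one, whatever the law of the trees. The gluing depends holomorphically on the rotation, and the main estimate is a bound for its Nevanlinna characteristic, which every branch point contracts by a definite factor.
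\end{abstract}

\maketitle

\section{Introduction}

Conformal welding turns a rule for gluing boundaries into a curve in the plane. Astala, Jones, Kupiainen and Saksman \cite{AJKS} showed that this works for rules that are random and far from quasisymmetric. They welded Gaussian multiplicative chaos to arc length, and so obtained self-similar random Jordan curves without running a growth process. Sheffield \cite{Sh} proved that welding two independent Liouville quantum gravity surfaces gives SLE. The analytic method of \cite{AJKS} was extended to two chaos measures in \cite{KMS}, and Lin and Rohde welded the Brownian tree to a Euclidean disc, see \cite{Lin}.

In all these results at least one of the pieces is a disc, whose interior supplies the conformal structure. At the opposite extreme both pieces are trees. The seam then fills the whole sphere and there is no Beltrami equation to solve, so the conformal structure has to emerge from the gluing alone. Such \emph{matings} are understood mainly in two settings. For Brownian trees, Duplantier, Miller and Sheffield \cite{DMS} identified the mating with space-filling SLE on a quantum gravity surface, using the exact solvability of that model. For Julia sets of postcritically finite polynomials, glued so that the dynamics match, Thurston's theorem \cite{DH} is available. There the mating exists for some pairs and is obstructed for others \cite{Tan, Shi}. Nekrashevych \cite{Ne} studied a particular non-autonomous family of dendrites and the related plane-filling curves, and further geometries built from trees have been explored numerically \cite{BC}.

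In this paper we mate a large family of random trees by a method which, like that of \cite{AJKS}, needs no exact solvability. Start with a single edge. At step $n$ replace every edge by a copy of a finite plane tree $T_n$, attached at two marked leaves. Do this twice, with sequences $T_n^+$ and $T_n^-$ such that $T_n^+$ and $T_n^-$ have the same number $d_n$ of edges and are not both paths. The pairs $(T_n^+,T_n^-)$ may form any stationary ergodic sequence with finitely many values. For instance, all the trees may be independent and uniform among the marked trees with $d\geq3$ edges that are not paths.

After $N$ steps we have two trees with $D_N=d_0\cdots d_{N-1}$ edges. We glue them to the two ends of a flat cylinder of circumference $1$ and height $1/D_N$, with a relative rotation $\theta$ that is uniform on $\T=\R/\Z$. Uniformizing this sphere turns the contour of the first tree into a curve $\gamma_N:\T\to\Chat$. Our result is, in short, the following.

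\smallskip
\noindent{\it Almost surely $\gamma_N$ converges uniformly to a H\"older continuous curve $\gamma$ that fills the sphere. Two times have the same image exactly when a finite chain of identifications in the two limiting trees joins them. In this embedding the self-similarity of the trees is realized by rational maps, and this property determines $\gamma$. The image of Lebesgue measure under $\gamma$ has dimension one.}
\smallskip

\noindent Theorem \ref{main} gives the precise statement. It also shows that the welding of one tree to a Euclidean disc, the analogue of the construction in \cite{AJKS}, is the geometric mean of the mating over $\theta$.

The value one does not depend on the trees. It is also the dimension $2-\gamma^2/2$ of the quantum area at the parameter $\gamma=\sqrt2$, which is the case of \emph{independent} Brownian trees in \cite{DMS}, and it is the dimension of harmonic measure \cite{Mak}. Neither the branching nor the random rotation can be dropped, see Remark \ref{sharp}. The theorem has one real limitation: all edges of one generation are replaced by the same tree. We have not been able to treat edges that are refined independently of each other, so the Brownian tree itself is not covered.

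Several of our tools come from complex dynamics. For a constant sequence our trees are the preimages of a segment under the iterates of a polynomial with two critical values \cite{Pi}. Our cylinders are a polygonal form of Milnor's slow mating \cite{Mi}, whose holomorphic dependence on a complex twist is studied in \cite{BEK, PM}. The question of its limits is raised in \cite{Ch}. We use the contraction of Thurston's pullback map and the expansion of orbifold metrics \cite{DH}. Our treatment of the fibers is modelled on the theorem of Rees and Shishikura \cite{Shi}, and the passage from a Lyapunov exponent to a dimension follows Ma\~n\'e \cite{Man}. The new ingredient is Theorem \ref{estimate}, which shows that the gluing does not degenerate at a typical angle. It plays the part that the bound for the Lehto integrals plays in \cite{AJKS}.

Section \ref{se:welding} describes the welding of two finite trees, and Section \ref{se:random} introduces the random model. Section \ref{se:prob} contains the probabilistic estimates and Section \ref{se:concl} the proof of the main theorem. The Lyapunov exponent needed for the dimension is computed in the Appendix.

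Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $\varrho$ for the hyperbolic distance of curvature $-1$ in the upper half plane $\IH$, and $[z,z']\leq 1$ for the chordal distance in $\Chat$.

\section{Conformal welding of trees}\label{se:welding}

\subsection{Flat spheres}

A \emph{marked tree} is a finite plane tree $T$ with two distinct leaves $a$ and $b$. The path between them is the \emph{spine}. We colour the vertices black and white so that neighbours have different colours and $a$ is black. The contour $c_T:\T\to T$ starts at $a$ and runs once around $T$ at constant speed. If $T$ has $d$ edges, it visits the black vertices at the times $k/d$.

A \emph{pair} $r=(T^+,T^-)$ consists of two marked trees with the same number $d=d(r)$ of edges. It is \emph{branched} if one of the trees has a vertex of degree at least three. For $\tau\in\IH$ let $X_r(\tau)$ be the cylinder $\{0\leq\im\zeta\leq\im\tau\}/\Z$ with the identifications
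\[
x\sim x'\ \text{ if } c_{T^+}(x)=c_{T^+}(x'),\qquad \tau-x\sim\tau-x'\ \text{ if } c_{T^-}(x)=c_{T^-}(x').
\]
This is a flat sphere that contains both trees, and its cone angle at a vertex of degree $l$ is $l\pi$. Let $\Phi_{r,\tau}:X_r(\tau)\to\Chat$ be the conformal map that sends $a^+,a^-,b^-$ to $0,\infty,1$. We also regard it as a function of $\zeta$.

The function $\Phi_{r,\tau}(\zeta)$ is holomorphic in $(\tau,\zeta)$ for $0<\im\zeta<\im\tau$, and the images of the vertices are holomorphic in $\tau$. Indeed, a small change of $\tau$ is realized by a map that is the identity below a given height and real affine above it. Its Beltrami coefficient is holomorphic in $\tau$, so the Ahlfors--Bers theorem applies. For this and other standard facts on quasiconformal maps see \cite{AIM}.

Let $\be$ be the pair of two single edges. Then $X_\be(w)$ is the quotient of the torus $\C/(\Z+2w\Z)$ by $\zeta\mapsto-\zeta$. Put
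\[
\Lambda(w)=\Phi_{\be,w}(b^+),\qquad P(w)=\{0,1,\infty,\Lambda(w)\}.
\]
The function $\Lambda$ is a form of the modular function. It is a $1$-periodic universal covering $\IH\to\C\setminus\{0,1\}$. For $\im w\geq1$, both $|\Lambda(w)|e^{2\pi\im w}$ and $|1-\Lambda(w)|$ are bounded away from $0$ and $\infty$. We measure the degeneration of the four points by
\[
h(w)=\eta(\Lambda(w)),\qquad \eta(z)=1+\big|\log|z|\big|+\big|\log|1-z|\big| .
\]
The quantity $\eta(z)$ is comparable to the exponential of the hyperbolic distance from $z$ to $-1$ in $\C\setminus\{0,1\}$. By the Schwarz lemma, every holomorphic $\chi:\IH\to\C\setminus\{0,1\}$, and in particular $\Lambda$, therefore satisfies
\begin{equation}\label{schottky}
\eta(\chi(w'))\leq Ce^{\varrho(w,w')}\,\eta(\chi(w)).
\end{equation}

\subsection{The modulus of a gluing}

We mark $X_r(\tau)$ by the arc that goes from $b^+$ to $a^+$ along the spine, then to $a^-$ along the segment $[0,\tau]$, and then to $b^-$ along the other spine. The surfaces $X_\be(w)$, $w\in\IH$, form the Teichm\"uller space of the sphere with four punctures. Hence there is a unique point $f_r(\tau)\in\IH$ for which a conformal map $X_r(\tau)\to X_\be(f_r(\tau))$ preserves the marked leaves and, up to isotopy, the marking arc. The function $f_r$ is continuous and $\Lambda\circ f_r$ is holomorphic, so $f_r$ is holomorphic. Adding $1$ to $\tau$ is a Dehn twist, so
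\[
f_r(\tau+1)=f_r(\tau)+1 .
\]
For $w\in\IH$ and a vertex $v$ of $r$ put
\[
\sigma_r(w)=f_r(w/d),\qquad p_v(w)=\Phi_{r,w/d}(v).
\]
The functions $p_v$ are $d$-periodic, and $p_{b^+}=\Lambda\circ\sigma_r$. Multiplication by $d$ induces a branched covering $X_r(w/d)\to X_\be(w)$. After uniformization it becomes a rational map $R_{r,w}$ of degree $d$, which depends continuously on $w$. Its critical values lie in $P(w)$, the preimages of $P(w)$ are the points $p_v(w)$, and its local degree at $p_v(w)$ is the degree of $v$. The map $\sigma_r$ is Thurston's pullback map for this covering.

The real linear map that fixes $1$ and sends $w$ to $w'$ respects the gluings. It gives a quasiconformal map $\psi$ of $\Chat$ that fixes $0,1,\infty$ and satisfies
\begin{equation}\label{affine}
K(\psi)=e^{\varrho(w,w')},\qquad \psi(p_v(w))=p_v(w')\ \text{ for all vertices $v$ of $r$}.
\end{equation}

\begin{lemma}\label{basic}
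Let $r$ be a pair. The constants below depend on $r$.

\noindent{\bf (i)} We have $\im\sigma_r(w)\geq\im w/d$, and $|\sigma_r(w)-w/d|\leq C$ for $\im w\geq1$.

\noindent{\bf (ii)} For distinct vertices, $\log(1/[p_v(w),p_{v'}(w)])\leq Ch(w)$.

\noindent{\bf (iii)} If $r$ is branched, the hyperbolic derivative of $\sigma_r$ is less than $1$ everywhere. On each set $\{h\leq M\}$ it is at most some $\kappa(M)<1$.
\end{lemma}

\begin{proof}
The complement of the two spines in $X_r(\tau)$ is an annulus that contains the open cylinder, which has modulus $\im\tau$. The largest annulus of this homotopy class in the punctured sphere $X_\be(w)$ has modulus $\im w$. Hence $\im f_r(\tau)\geq\im\tau$. If $r$ is branched, the inclusion of annuli is proper and the inequality is strict. The function $f_r(\tau)-\tau$ is $1$-periodic with nonnegative imaginary part, so as a function of $e^{2\pi i\tau}$ it extends holomorphically to the origin. This gives (i).

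An automorphism of $\IH$ that commutes with $\tau\mapsto\tau+1$ is a real translation. So for a branched pair $f_r$ is not an automorphism, and the first claim in (iii) follows from the Schwarz lemma.

Let $\Gamma$ be the deck group of $\Lambda$. Over four given points there are only boundedly many coverings of degree $d$ with labelled fibers. So only finitely many of the tuples of functions $(p_v\circ g)_v$, $g\in\Gamma$, are distinct, since otherwise they would take too many different values at a suitable point. Thus all the $p_v$ are invariant under a subgroup $\Gamma_r$ of finite index. The hyperbolic derivative of $\sigma_r$ equals that of $p_{b^+}:\IH\to\C\setminus\{0,1\}$, so it is $\Gamma_r$-invariant. Since $\{h\leq M\}/\Gamma_r$ is compact, (iii) follows.

Finally, if $v\neq v'$ are different from $a^\pm$, then $p_v/p_{v'}$ omits $0,1,\infty$, and it takes finitely many values on $\Lambda^{-1}(-1)$. Applying \eqref{schottky} with the point of $\Lambda^{-1}(-1)$ nearest to $w$ gives $\eta(p_v(w)/p_{v'}(w))\leq Ch(w)$. As $p_{b^-}=1$, this implies (ii).
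\end{proof}

\subsection{Substitution}

For marked trees $T$ and $T'$, let $T[T']$ be obtained by replacing each edge of $T$ with a copy of $T'$, with $a'$ at the black end and $b'$ at the white end. The marked leaves are those of $T$, and the vertices of $T$ keep their degrees. The contour of $T[T']$ is still at the vertex $c_T(k/d)$ at time $k/d$. The natural map $T[T']\to T'$ preserves colours, and on contours it is $x\mapsto dx$. In particular substitution is associative. For pairs we define $r[s]$ by substituting on both sides.

\begin{lemma}\label{subst}
Let $d=d(r)$ and $w=f_s(d\tau)$. Then $f_{r[s]}(\tau)=\sigma_r(w)$, we have $\Phi_{r[s],\tau}(v)=p_v(w)$ for each vertex $v$ of $r$, and
\[
R_{r,w}\big(\Phi_{r[s],\tau}(\zeta)\big)=\Phi_{s,d\tau}(d\zeta).
\]
\end{lemma}

\begin{proof}
Multiplication by $d$ gives a covering $X_{r[s]}(\tau)\to X_s(d\tau)$ that is branched only over the marked leaves. The preimage of the marking arc is a graph. It consists of the two trees of $r$, each edge running along a copy of a spine of $s$, and of the $d$ segments from $k/d$ to $\tau+k/d$. Neither this labelled plane graph nor its map onto the arc depends on $s$ or $\tau$. Each face is mapped homeomorphically onto the complement of the arc.

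Hence an orientation preserving homeomorphism $X_s(d\tau)\to X_\be(w)$ that respects the marking arcs lifts to a homeomorphism $X_{r[s]}(\tau)\to X_r(w/d)$ that respects the vertices of $r$ and the marking arcs. By the choice of $w$ the first map is isotopic to a conformal map, relative to the marked leaves. Lifting the isotopy, we obtain a conformal isomorphism of the two coverings, and all three claims follow.
\end{proof}

\section{Random trees and their finite matings}\label{se:random}

\subsection{The model}

Fix a finite set $\mathcal R$ of branched pairs. Let $\omega=(r_0,r_1,\dots)$ be a stationary ergodic sequence in $\mathcal R$, and let $\theta\in[0,1)$ be uniform and independent of $\omega$. Put $d_n=d(r_n)\geq3$ and $D_N=d_0\cdots d_{N-1}$. Define
\[
r_{k,N}=(T^+_{k,N},T^-_{k,N})=r_k[r_{k+1}[\cdots[r_{N-1}]\cdots]],\qquad r_{N,N}=\be .
\]
All vertices of these trees have degree at most $\Delta$, the largest degree that occurs in $\mathcal R$. The approximating maps and curves are
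\[
\tau_N=\theta+i/D_N,\qquad \Phi_N=\Phi_{r_{0,N},\tau_N},\qquad \gamma_N=\Phi_N|_{\T}.
\]

\begin{definition}
Write $x\sim_\pm y$ if there are $N_j\to\infty$, $x_j\to x$ and $y_j\to y$ such that the contour of $T^\pm_{0,N_j}$ is at the same point at the times $x_j$ and $y_j$. These relations describe the two limiting trees. Two times $x,y\in\T$ are \emph{linked} if $x\sim_+y$ or $\theta-x\sim_-\theta-y$. They are \emph{equivalent} if a finite chain of links joins them. The quotient of $\T$ by this equivalence is the \emph{topological mating}.
\end{definition}

\begin{remark}\label{sharp}
If all the trees were paths, the links would be $y=\pm x$ and $y=2\theta-x$. For irrational $\theta$ every class would then be dense. If each $T_n^-$ is the mirror image of $T_n^+$ and $\theta=0$, the two kinds of links coincide and the quotient is just one of the trees. So the branching is needed, and exceptional angles do occur.
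\end{remark}

\subsection{Self-similarity}

The transformations
\begin{align*}
S(\omega,\theta)&=\big((r_1,r_2,\dots),\ d_0\theta \bmod 1\big),\\
\widehat S(\omega,\theta,x)&=\big(S(\omega,\theta),\ d_0x\bmod 1\big)
\end{align*}
preserve the product measures, and they are ergodic. Indeed, for fixed $\omega$ an invariant function is unchanged when $\theta$ or $x$ is shifted by $1/D_n$, for every $n$. So it depends on $\omega$ only. A superscript $(n)$ on a random object will mean that it is evaluated at $S^n(\omega,\theta)$.

Put $f_{k,N}=f_{r_{k,N}}$ and $\sigma_k=\sigma_{r_k}$. For $0\leq k\leq N$, the modulus of level $k$ at stage $N$ is
\[
z_k^N=f_{k,N}(D_k\tau_N).
\]
By Lemma \ref{subst},
\begin{equation}\label{chain}
z_N^N=D_N\theta+i,\qquad z_k^N=\sigma_k(z_{k+1}^N),
\end{equation}
and $\Phi_N(v)=p_v(z_n^N)$ whenever $v$ is a vertex of $r_{0,n}$ and $n\leq N$. Moreover $z_k^N$ equals $(z_0^{N-k})^{(k)}$ up to an integer that does not depend on $N$.

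Iterating Lemma \ref{basic}(i), and summing a geometric series, we get
\begin{equation}\label{high}
\im f_{k,N}(\tau)\geq\im\tau,\qquad |f_{k,N}(\tau)-\tau|\leq C\quad\text{for }\im\tau\geq1 .
\end{equation}
The same lemma shows that
\begin{equation}\label{step}
\varrho(z_N^N,z_N^{N+1})\leq C_0 .
\end{equation}
In both estimates the constant depends only on $\mathcal R$.

\begin{question}
Do the results below remain true when the edges are replaced by independent trees, each edge receiving its own?
\end{question}

\section{Probabilistic estimates for the moduli}\label{se:prob}

\subsection{Statement of the main estimate}

The next theorem says that for most angles the four marked leaves stay apart at all stages simultaneously. Only the rotation is random in it.

\begin{theorem}\label{estimate}
There is a constant $C$, depending only on $\mathcal R$, such that for every sequence $\omega$, every $N$ and every $M>0$,
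\[
\int_0^1h(z_0^N)\,d\theta\leq C,\qquad \Big|\Big\{\theta:\ \sup_{N\geq0}h(z_0^N)>M\Big\}\Big|\leq\frac CM .
\]
\end{theorem}

It rests on a pointwise inequality. Its error term is harmonic, so averaging over $\theta$ will reduce the error to a constant.

\begin{proposition}\label{contract}
For each branched pair $r$ there is a $d(r)$-periodic harmonic function $G_r$ on $\IH$ such that
\[
\log^+|\Lambda(\sigma_r(w))|\leq\tfrac23\log^+|\Lambda(w)|+G_r(w),\qquad w\in\IH .
\]
\end{proposition}

\begin{proof}
Let $u$ be a vertex of degree $l\geq3$. It is not a marked leaf. Let $q\in P(w)$ be the image of $p_u(w)$ under $R_{r,w}$. We change coordinates by $z\mapsto1/(z-p_u(w))$ in the source and, unless $q=\infty$, by $z\mapsto 1/(z-q)$ in the target. The rational map becomes
\[
R(z)=Az^l+O(z^{l-1}),\qquad z\to\infty,
\]
with $A\neq0$. Denote the new positions of the vertices $v\neq u$ by $\xi_v$, and those of the points of $P(w)\setminus\{q\}$ by $y_1,y_2,y_3$. All these quantities, and $A$, are holomorphic and $d$-periodic in $w$.

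The three distances between the $y_j$ are proportional to $1$, $|\Lambda(w)|$ and $|1-\Lambda(w)|$. We number the points so that $|y_1-y_2|$ corresponds to $1$. Their diameter $\delta$ then satisfies
\begin{equation}\label{down}
\delta\leq2|y_1-y_2|\max(1,|\Lambda(w)|).
\end{equation}

The disc $\{|y-y_1|>\delta\}\cup\{\infty\}$ contains no critical value of $R$ except $\infty$. Let $U$ be the component of its preimage that contains $\infty$. Then $(R-y_1)^{1/l}$ maps $U$ conformally onto the exterior of the circle of radius $\delta^{1/l}$. So the complement of $U$ is a continuum of logarithmic capacity $(\delta/|A|)^{1/l}$. It contains all the points $\xi_v$, and by Koebe's theorem their diameter $\delta'$ satisfies
\begin{equation}\label{up}
\delta'\leq4(\delta/|A|)^{1/l}.
\end{equation}

Now $\Lambda(\sigma_r(w))$ is a cross ratio of the marked leaves:
\[
|\Lambda(\sigma_r(w))|=\frac{|\xi_{b^+}-\xi_{a^+}|\,|\xi_{b^-}-\xi_{a^-}|}{|\xi_{b^+}-\xi_{a^-}|\,|\xi_{b^-}-\xi_{a^+}|}
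\leq\frac{(\delta')^2}{|\xi_{b^+}-\xi_{a^-}|\,|\xi_{b^-}-\xi_{a^+}|}.
\]
The last expression is at least $1$. By \eqref{down} and \eqref{up}, the claim holds with $2/l\leq 2/3$ as the coefficient and
\[
G_r=\log16+\frac2l\log\frac{2|y_1-y_2|}{|A|}-\log\big(|\xi_{b^+}-\xi_{a^-}|\,|\xi_{b^-}-\xi_{a^+}|\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}

Fix $\omega$ and $N$, and put
\[
M_k=\int_0^1\log^+|\Lambda(z_k^N)|\,d\theta .
\]
The function $g(\tau)=G_{r_k}(f_{k+1,N}(d_k\tau))$ is harmonic and $1$-periodic, so its mean over a horizontal line is an affine function of the height. By \eqref{high}, $|g|\leq C$ on the lines $\im\tau=1$ and $\im\tau=2$. Its mean is therefore at most $C$ at every height in $(0,1]$. Proposition \ref{contract} and \eqref{chain} now give
\[
M_k\leq\tfrac23M_{k+1}+C .
\]
Since $M_N\leq C$, we conclude that $M_0\leq C$.

Consider next the $1$-periodic harmonic functions
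\[
g_1(\tau)=\log|\Lambda(f_{0,N}(\tau))|+2\pi\im\tau,\qquad g_2(\tau)=\log|1-\Lambda(f_{0,N}(\tau))| .
\]
By \eqref{high} they are bounded by $C$ for $\im\tau\geq1$. So their means over all horizontal lines are bounded by $C$. On the line $\im\tau=1/D_N$ their positive parts have bounded means, because $M_0\leq C$. Hence their $L^1$-norms on this line are bounded, which is the first claim.

Above this line, $g_1$ and $g_2$ are the Poisson integrals of their values on it. The Hardy--Littlewood maximal inequality gives
\[
\Big|\Big\{\theta:\ \max_{n\leq N}h(f_{0,N}(\tau_n))>M\Big\}\Big|\leq C/M .
\]
The points $f_{0,N}(\tau_n)$ and $z_0^n$ are the images of $f_{n,N}(D_n\theta+i)$ and $D_n\theta+i$ under $\sigma_0\circ\dots\circ\sigma_{n-1}$. By \eqref{high} and the Schwarz lemma, their hyperbolic distance is bounded. By \eqref{schottky}, the last estimate thus also holds with $h(z_0^n)$ in place of $h(f_{0,N}(\tau_n))$. Letting $N\to\infty$ gives the second claim.\qed

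\subsection{Convergence of the moduli}

\begin{proposition}\label{moduli}
Almost surely the limits $z_n=\lim_{N}z_n^N\in\IH$ exist. For a deterministic $c>0$ and a random constant $C$,
\[
\varrho(z_n^N,z_n)\leq Ce^{-cN}\qquad\text{whenever } n\leq N/2 .
\]
\end{proposition}

\begin{proof}
Call the level $k$ \emph{good} if $h(z_k^N)\leq M$ for all $N\geq k$. These events form a stationary sequence under $S$. By Theorem \ref{estimate} they have probability at least $1/2$ when $M$ is large. By the ergodic theorem, almost surely there are at least $N/5$ good levels in $(N/2,N]$ for all large $N$.

By \eqref{chain}, \eqref{step} and the Schwarz lemma, $\varrho(z_k^N,z_k^{N+1})\leq C_0$ for all $k\leq N$. If $k\geq1$ is good, then by \eqref{schottky} the geodesic between these two points lies in a fixed set $\{h\leq M'\}$. By Lemma \ref{basic}(iii), $\sigma_{k-1}$ shortens it by a fixed factor $\kappa<1$. So $\varrho(z_n^N,z_n^{N+1})\leq C_0\kappa^{N/5}$ for $n\leq N/2$ and large $N$. We sum over $N$.
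\end{proof}

We have $z_n=\sigma_n(z_{n+1})$. By Fatou's lemma, $\int_0^1h(z_n)\,d\theta\leq C$ for almost every $\omega$. For the exact formulas we must also know that no part of the mean is lost in the limit.

\begin{lemma}\label{ui}
For almost every $\omega$ there is an infinite set $\mathcal N\subset\mathbb N$ such that, for each $k$, the functions $\theta\mapsto h(z_k^N)$ with $k\le N\in\mathcal N$ are uniformly integrable.
\end{lemma}

\begin{proof}
Choose $L$ so large that with positive probability $\omega$ satisfies
\[
|\{\theta:\varrho(z_0^0,z_0)\leq L\}|\geq1/2 .
\]
Let $\mathcal N$ be the set of $N$ for which $(r_N,r_{N+1},\dots)$ has this property. It is almost surely infinite.

Let $N\in\mathcal N$, and let $I=[j/D_N,(j+1)/D_N)$ be the interval that contains $\theta$. For at least half of the points $\theta'\in I$ we have $\varrho(z_N^N(\theta),z_N(\theta'))\leq1+L$. By the Schwarz lemma the same bound holds at each level $k\leq N$. Hence \eqref{schottky} gives
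\[
h(z_k^N(\theta))\leq\frac{C}{|I|}\int_Ih(z_k(\theta'))\,d\theta' .
\]
The right hand side is a constant times a conditional expectation of one fixed integrable function. Such a family is uniformly integrable.
\end{proof}

\section{Conclusion of the proof}\label{se:concl}

The limiting moduli define sets and rational maps
\[
P_n=P(z_n),\qquad R_n=R_{r_n,z_{n+1}}=R_0^{(n)},\qquad R^n=R_{n-1}\circ\dots\circ R_0 .
\]
By Lemma \ref{subst}, $R^n=R_{r_{0,n},z_n}$. So its critical values lie in $P_n$ and its local degrees are at most $\Delta$. The increasing sets $V_n=(R^n)^{-1}(P_n)$ consist of the distinct points
\[
\gamma_v=p_v(z_n)=\lim_{N\to\infty}\Phi_N(v),\qquad v\text{ a vertex of }r_{0,n}.
\]

\begin{theorem}\label{conv}
There is $\alpha>0$ with the following property. Almost surely there is an $\alpha$-H\"older continuous surjection $\gamma:\T\to\Chat$ such that
\begin{equation}\label{unif}
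\sup_{0\leq\im\zeta\leq1/D_N}[\Phi_N(\zeta),\gamma(\re\zeta)]\longrightarrow0
\end{equation}
as $N\to\infty$, and
\begin{equation}\label{semi}
R_0(\gamma(x))=\gamma^{(1)}(d_0x),\qquad x\in\T .
\end{equation}
\end{theorem}

\begin{proof}
We write $\varepsilon_N$ for any quantity of the form $Ce^{-cN}$, with $C$ random and $c>0$ deterministic.

\smallskip
\emph{The set $V_n$ is $\varepsilon_n$-dense.} Let $\nu=2\,\Delta!$, and let $\mathfrak g_k$ be the hyperbolic metric of the sphere with cone points of order $\nu$ at $P_k$. Then $R_k^*\mathfrak g_{k+1}$ is the hyperbolic metric with a cone point of order $\nu/\deg v\geq2$ at each vertex $v$ of $r_k$. The four marked leaves have order $\nu$, and there are further vertices. By the Schwarz lemma for orbifolds, the ratio $\mathfrak g_k/R_k^*\mathfrak g_{k+1}$ is a continuous function on the sphere that is less than $1$ everywhere. So its maximum $\kappa_k$ is less than $1$. The sequence $\kappa_k$ is stationary and ergodic, hence $\kappa_0\cdots\kappa_{n-1}\leq\varepsilon_n$.

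For a suitable $M$ and all large $n$, the ergodic theorem gives $n'\in[n/2,n]$ such that the sphere has $\mathfrak g_{n'}$-diameter at most $M$. Given $z$, join $R^{n'}(z)$ to $P_{n'}$ by a path of length at most $M$ and lift it. The lift joins $z$ to $V_{n'}\subset V_n$ and has $\mathfrak g_0$-length at most $\varepsilon_n$. Since $\mathfrak g_0$ dominates a multiple of the spherical metric, the claim follows.

\smallskip
\emph{The old vertices have almost stopped moving.} Let $n=\lfloor N/2\rfloor$. A $K$-quasiconformal map that fixes $0,1,\infty$, with $K\leq2$, moves points by at most $C\log K$ in the chordal metric. By \eqref{affine} and Proposition \ref{moduli},
\begin{equation}\label{old}
[\Phi_N(v),\gamma_v]+[\Phi_{N+1}(v),\gamma_v]\leq\varepsilon_N\qquad\text{for all vertices $v$ of }r_{0,n}.
\end{equation}
In particular the points $\Phi_N(v)$, with $v$ a vertex of $r_{0,n}$, are $\varepsilon_N$-dense.

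\smallskip
\emph{Short segments have small images.} Multiplication by $D_N$ maps $X_{r_{0,N}}(\tau_N)$ onto $X_\be(D_N\theta+i)$, with local degrees at most $\Delta$. The latter surfaces form a compact family. So there is $s>0$ such that each subset of flat diameter at most $s$ lies in a topological disc that contains at most one marked point, and has hyperbolic diameter at most $1$ in that disc.

Pulling back, we see that a segment of length $s/D_N$ in the cylinder lies in a topological disc that contains at most one vertex. The hyperbolic diameter of the segment in this disc is at most $C(\Delta)$. The image $\Omega$ of the disc under $\Phi_N$ contains at most one point of an $\varepsilon_N$-dense set, so each point of $\Omega$ is within $\varepsilon_N$ of $\partial\Omega$. By Koebe's theorem the image of the segment has diameter at most $\varepsilon_N$. Hence, for points of the closed cylinder,
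\begin{equation}\label{cell}
[\Phi_N(\zeta),\Phi_N(\zeta')]\leq\varepsilon_N\qquad\text{if }|\zeta-\zeta'|\leq1/D_N .
\end{equation}

\smallskip
\emph{Comparison of consecutive stages.} By \eqref{affine} and \eqref{step}, there is an $e^{C_0}$-quasiconformal map $\psi$ that fixes $0,1,\infty$ and sends $\Phi_N(v)$ to $\Phi_{N+1}(v)$ for every vertex $v$ of $r_{0,N}$. By \eqref{old} it moves the points of an $\varepsilon_N$-dense set by at most $\varepsilon_N$. Such maps are uniformly H\"older continuous, so $\psi$ moves every point by at most $\varepsilon_N$.

At time $k/D_N$ the contours of $T_{0,N}^+$ and $T_{0,N+1}^+$ are at the same vertex. Together with \eqref{cell}, this gives
\[
\sup_x\,[\gamma_N(x),\gamma_{N+1}(x)]\leq\varepsilon_N .
\]
So $\gamma_N$ converges uniformly to a curve $\gamma$, and \eqref{unif} follows from \eqref{cell}. Also $[\gamma(x),\gamma(y)]\leq\varepsilon_N$ for $|x-y|\leq1/D_N$, which is H\"older continuity because the $d_n$ are bounded. Each $\Phi_N$ is onto, so $\gamma$ is onto by \eqref{unif}. Finally, \eqref{semi} is the limit of the last identity in Lemma \ref{subst}.
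\end{proof}

One more notion is needed for the main theorem. Gluing the boundary of the half-infinite cylinder $\{\im\zeta\geq0\}/\Z$ along the contour of a marked tree $T$ gives a surface conformally equivalent to $\C$. The resulting picture of $T$ is its \emph{true form} \cite{Bi}, the welding of $T$ to a Euclidean disc. Let $q_T(v)$ be the position of the vertex $v$ in it, normalized by $q_T(a)=0$ and $q_T(b)=1$.

\begin{theorem}\label{main}
Let $\omega$ be a stationary ergodic sequence in a finite set of branched pairs, and let $\theta$ be an independent uniform rotation.

\smallskip
\noindent{\bf (i)} Almost surely $\gamma_N$ converges uniformly to a H\"older continuous surjection $\gamma:\T\to\Chat$. The fibers of $\gamma$ have bounded cardinality, and $\gamma(x)=\gamma(y)$ if and only if $x$ and $y$ are equivalent. Thus $\gamma$ induces a homeomorphism from the topological mating onto $\Chat$.

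\smallskip
\noindent{\bf (ii)} The curve satisfies \eqref{semi} with a rational map $R_0$. Let $\widetilde\gamma$ be any measurable function of $(\omega,\theta)$ that is almost surely a continuous surjection $\T\to\Chat$ with the same fibers, and that satisfies \eqref{semi} with some rational map. Then almost surely $\widetilde\gamma$ differs from $\gamma$ by a M\"obius map, possibly followed by complex conjugation.

\smallskip
\noindent{\bf (iii)} Let $m$ be the image of Lebesgue measure under $\gamma$. Almost surely
\[
\lim_{t\to0}\frac{\log m(B(z,t))}{\log t}=1\qquad\text{for $m$-almost every }z .
\]

\noindent{\bf (iv)} For almost every $\omega$, every $n$ and all distinct vertices $v,v'$ of $T=T^+_{0,n}$,
\[
\int_0^1\log\Big|\frac{\gamma_v-\gamma_{v'}}{\gamma_{b^+}-\gamma_{a^+}}\Big|\,d\theta=\log|q_T(v)-q_T(v')| .
\]
\end{theorem}

\begin{proof}
{\bf (i)} The convergence is Theorem \ref{conv}, and by \eqref{unif} linked times have the same image.

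We next bound the fibers. Choose $t>0$ and $j$ so that the following event has positive probability: the points of $P_0$ have mutual distances greater than $2t$, and $\gamma$ maps every interval of length $3^{-j}$ to a set of diameter less than $t$. Almost surely this event holds at $S^n(\omega,\theta)$ for infinitely many $n$.

Let $x_1,\dots,x_k$ be distinct points of $\gamma^{-1}(z)$. Take such an $n$, so large that the points
\[
y_i=\lfloor D_{n+j}x_i\rfloor/D_{n+j}
\]
are distinct. Let $B$ be the chordal disc of radius $t$ around $R^n(z)$, and let $U$ be the component of $(R^n)^{-1}(B)$ that contains $z$. Since $B$ contains at most one point of $P_n$, the map $R^n:U\to B$ has degree at most $\Delta$. By \eqref{semi}, $R^n$ maps the connected set $\gamma([y_i,x_i])$ into $B$, so $\gamma(y_i)\in U$. Moreover $R^n(\gamma(y_i))=\gamma^{(n)}(D_ny_i)$ is one of at most $D_{n+j}/D_n$ points. Hence there are at most $\Delta D_{n+j}/D_n$ different points $\gamma(y_i)$.

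Each of them is the position $\gamma_v$ of a vertex of $T^+_{0,n+j}$. Different vertices have different positions, and the contour visits each vertex at most $\Delta$ times. So
\[
k\leq\Delta^2\max_{r\in\mathcal R}d(r)^j .
\]

Now split the finite set $E=\gamma^{-1}(z)$ into two nonempty parts $E_1$ and $E_2$. It suffices to find a link between them. Let $\delta$ be less than half their distance, and put
\[
A_i=\Phi_N\big(\{\zeta:\operatorname{dist}(\re\zeta,E_i)\leq\delta\}\big),\qquad i=1,2 .
\]
By \eqref{unif} there is a disc around $z$ which, for all large $N$, is covered by these two compact sets and meets both. As the disc is connected, $A_1\cap A_2\neq\emptyset$. So a boundary point of the cylinder whose real part is within $\delta$ of $E_1$ is glued to one whose real part is within $\delta$ of $E_2$. Letting $\delta\to0$ and $N\to\infty$ along a subsequence, we obtain the link.

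\smallskip
{\bf (ii)} Write $\widetilde\gamma=\varphi\circ\gamma$, where $\varphi$ is a homeomorphism of $\Chat$. Then $\varphi^{(1)}\circ R_0=\widetilde R\circ\varphi$ with $\widetilde R$ rational. So $\varphi$ and $\varphi^{(1)}$ have the same orientation, and after complex conjugation we may assume that they preserve it.

The map $\varphi^{(n)}$ carries the marked sphere $z_n$ to a marked sphere $\widetilde z_n\in\IH$. The lifting argument of Lemma \ref{subst} gives $\widetilde z_0=\sigma_0(\widetilde z_1)$. Put $Y=\varrho(z_0,\widetilde z_0)$. By Lemma \ref{basic}(iii) we have $Y\leq Y^{(1)}$, with strict inequality unless $Y^{(1)}=0$. The two variables have the same law, so $Y=0$ almost surely.

Thus each $\varphi^{(n)}$ is isotopic to a M\"obius map relative to $P_n$. Lifting the isotopy by $R^n$ shows that $\varphi$ agrees with a M\"obius map on $V_n$. The sets $V_n$ increase and have dense union, so $\varphi$ is a M\"obius map.

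\smallskip
{\bf (iii)} Apply the ergodic theorem for $\widehat S$ to the function $\log|zR_0'(z)/R_0(z)|$ evaluated at $z=\gamma(x)$. By Proposition \ref{lyap} in the Appendix, almost surely and for $m$-almost every $z$,
\begin{equation}\label{birkhoff}
\lim_{n\to\infty}\frac1n\log\Big|\frac{z\,(R^n)'(z)}{R^n(z)}\Big|=\E\log d_0=\lim_{n\to\infty}\frac1n\log D_n .
\end{equation}

By (i) the measure $m$ has no atoms. So for suitable small $s,\beta>0$, the following event in $(\omega,\theta,x)$ has positive probability: $|\gamma(x)|\leq1/s$, the Euclidean disc $B(\gamma(x),2s)$ avoids $P_0$, and $m(B(\gamma(x),s))\geq\beta$. The successive times $n$ at which the $\widehat S$-orbit visits this event have ratios tending to $1$.

At such a time put $z'=R^n(z)$, and let $g$ be the branch of $(R^n)^{-1}$ on $B(z',2s)$ with $g(z')=z$. By \eqref{balanced} below, the set $g(B(z',s))$ has $m$-measure between $\beta/D_n$ and $1/D_n$. By Koebe's theorem it lies between two discs around $z$ with radii comparable to $1/|(R^n)'(z)|$. Since $|z'|$ is bounded above and below, \eqref{birkhoff} shows that these radii are $D_n^{-1+o(1)}$. This gives the limit along these radii, and hence along all radii.

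\smallskip
{\bf (iv)} For the pair $r_{0,n}$ consider
\[
G(w)=\log\big|(p_v(w)-p_{v'}(w))/p_{b^+}(w)\big| .
\]
It is harmonic and $D_n$-periodic. As $\im w\to\infty$, the maps $\Phi_{r_{0,n},w/D_n}/p_{b^+}(w)$ converge to the normalized uniformization of the half-infinite cylinder glued along $T$, by a normal family argument. So $G(w)$ tends to $\log|q_T(v)-q_T(v')|$.

The $1$-periodic harmonic function $G(f_{n,N}(D_n\tau))$ has the same limit, which is therefore its mean over every horizontal line. Thus $\int_0^1G(z_n^N)\,d\theta$ has the required value for all $N\geq n$. By Lemma \ref{basic}(ii) we have $|G|\leq C(n)h$, so Lemma \ref{ui} allows us to pass to the limit along $\mathcal N$.
\end{proof}

\section{Appendix: The Lyapunov exponent}

\begin{proposition}\label{lyap}
Let $\ell(z)=\log|zR_0'(z)/R_0(z)|$. Then $\E\int|\ell|\,dm<\infty$, and for almost every $\omega$,
\[
\int_0^1\!\int\ell\,dm\,d\theta=\log d_0 .
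\]
\end{proposition}

\begin{proof}
We first prove the identity at stage $N$ and then pass to the limit. Let $m_k^N$ be the image of Lebesgue measure on the middle circle of the cylinder of $X_{r_{k,N}}(D_k\tau_N)$ under the uniformizing map. Let $R_k^N=R_{r_k,z_{k+1}^N}$, and define $\ell^N$ from $R_0^N$. By Lemma \ref{subst}, for continuous $F$,
\begin{equation}\label{balanced}
\int F\,dm_k^N=\frac1{d_k}\int\sum_{R_k^N(z)=y}F(z)\,dm_{k+1}^N(y),
\end{equation}
where preimages are counted with multiplicity. By \eqref{unif}, $m_k^N$ converges weakly to $m^{(k)}$. So \eqref{balanced} holds in the limit as well.

\smallskip
\emph{The identity at stage $N$.} For a pair $r$ put
\[
J_r(\tau)=\int_0^1\log\Big|\frac{\Phi_{r,\tau}'}{\Phi_{r,\tau}}(x+\tau/2)\Big|\,dx .
\]
This is a $1$-periodic harmonic function of $\tau$. As $\im\tau\to\infty$, every limit of $\Phi_{r,\tau}(\zeta+\tau/2)/\Phi_{r,\tau}(\tau/2)$ is a conformal embedding of $\C/\Z$ in $\C\setminus\{0\}$ that sends $0$ to $1$, hence equals $e^{\pm2\pi i\zeta}$. So $J_r\to\log2\pi$, and this is the mean of $J_r$ over every horizontal line. Differentiating the last identity of Lemma \ref{subst} gives
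\[
\int\ell^N\,dm_0^N=\log d_0+J_{r_{1,N}}(d_0\tau_N)-J_{r_{0,N}}(\tau_N).
\]
Consequently
\begin{equation}\label{finite}
\int_0^1\!\int\ell^N\,dm_0^N\,d\theta=\log d_0 .
\end{equation}

\smallskip
\emph{Convergence of the potentials.} Put $u_k^N(\xi)=\int\log[\xi,z]\,dm_k^N(z)$. For $R=R_{r,w}$ with $r\in\mathcal R$, consider
\[
E_R(\xi,y)=\sum_{R(z)=y}\log[\xi,z]-\log[R(\xi),y].
\]
We claim that it extends continuously to all $(w,\xi,y)$, and that $|E_R|\leq Ch(w)$.

Represent points of the sphere by unit vectors in $\C^2$, so that $[\xi,z]=|\xi\wedge z|$. Lift $R$ to the homogeneous map
\[
\widehat R(\xi)=\Big(\prod_{R(z)=0}\frac{\xi\wedge z}{z_*\wedge z}\,,\ \prod_{R(z)=\infty}\frac{\xi\wedge z}{z_*\wedge z}\Big),
\]
where $z_*$ is the position of a vertex with $R(z_*)=1$. By Lemma \ref{basic}(ii), $\big|\log\|\widehat R(\xi)\|\big|\leq Ch(w)$. Factor
\[
y\wedge\widehat R(\xi)=A(y)\prod_{R(z)=y}\xi\wedge z .
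\]
Then $|A(y)|$ is comparable to $\max_\xi\|\widehat R(\xi)\|\,[y,R(\xi)]$. As $R$ is onto, $\big|\log|A(y)|\big|\leq Ch(w)$. Since $E_R=\log\|\widehat R(\xi)\|-\log|A(y)|$, the claim follows.

By \eqref{balanced},
\[
d_k\,u_k^N=u_{k+1}^N\circ R_k^N+\int E_{R_k^N}(\cdot,y)\,dm_{k+1}^N(y).
\]
The potentials $u_N^N$ are uniformly bounded, because they come from a compact family of smooth curves. Iterating, we write $u_0^N$ as an error $O(1/D_N)$ plus a sum over $k<N$ of continuous functions. The $k$th of them converges uniformly on the sphere as $N\to\infty$, and it is bounded by $Ch(z_{k+1}^N)/D_{k+1}$.

By Theorem \ref{estimate} and Lemma \ref{ui}, there is a function $u$, continuous on the sphere, such that along $\mathcal N$
\begin{equation}\label{pot}
\int_0^1\sup|u_0^N-u|\,d\theta\to0,\qquad\text{and}\qquad\int_0^1\sup|u|\,d\theta\leq C .
\end{equation}
The weak convergence of $m_0^N$ shows that $u$ equals the potential of $m$ almost everywhere. A potential is the limit of its averages over small discs, so the two are equal everywhere.

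\smallskip
\emph{Passage to the limit.} The rational function $z(R_0^N)'(z)/R_0^N(z)$ equals $1$ at $0$ and at $\infty$, because $a^\pm$ are leaves. All its zeros and poles are at other vertices. So there are integers $k_v$, depending only on $r_0$, such that
\[
\ell^N(z)=\sum_{v\neq a^\pm}k_v\big(\log[z,p_v(z_1^N)]-\log[0,p_v(z_1^N)]\big),
\]
and the same formula with $z_1$ holds for $\ell$. By Lemma \ref{basic}(ii),
\[
\int|\ell|\,dm\leq C\big(\sup|u|+h(z_1)\big),
\]
which has finite expectation. By \eqref{pot} and Lemma \ref{ui}, $\int\ell^N\,dm_0^N$ converges to $\int\ell\,dm$ in $L^1(d\theta)$ along $\mathcal N$. The proposition now follows from \eqref{finite}.
\end{proof}

\end{document}
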